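\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\widehat\omega}
\newcommand{\nconn}{\nleftrightarrow}

\title[A short proof of Mott's law]{A short proof of Mott's law for the
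v.r.h.\ resistor network and for Mott's random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mott's law describes the stretched exponential decay of hopping conductivity at low
temperature in dimension $d\geq2$. For Poisson impurities it was proved, with the
exact constant in the exponent, by A.~Faggionato. That proof rests on separate
percolation theorems, obtained by randomized algorithms and by dynamic
renormalization. We give a short proof which includes all the percolation estimates
it needs and treats energy marks of one sign and of both signs together. The main
step is an induction showing that each of many disjoint tubes lowers the probability
of a disconnection by a fixed factor.
\end{abstract}

\maketitle

\section{Introduction}

In variable range hopping (v.r.h.) an electron moves between impurities $x\in\bbR^d$,
each of which carries an energy $E_x$. In suitable units, at inverse temperature
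$\beta$, two distinct impurities are coupled by
\begin{equation}\label{cond}
c_{x,y}:=\exp\bigl\{-|x-y|-\beta\,(|E_x|+|E_y|+|E_x-E_y|)\bigr\}.
\end{equation}
These numbers are the conductances of the v.r.h.\ resistor network \cite{AHL} and the
jump rates of Mott's random walk \cite{FSS}. Suppose that $d\geq2$ and that the energies
have density of order $|E|^\alpha$ near zero. Mott's law is the statement that the
conductivity $\sigma(\beta)$ of the network and the diffusion matrix $D(\beta)$ of the
walk behave like
\[
\exp\bigl\{-\kappa\,\beta^{\frac{\alpha+1}{\alpha+1+d}}\bigr\},\qquad\beta\to+\infty.
\]

Ambegaokar, Halperin and Langer \cite{AHL} argued that this decay is governed by a
percolation threshold. Lower and upper bounds with the correct power of $\beta$ were
proved in \cite{FSS} and \cite{FM}. Faggionato \cite[Corollary~7.12]{F} then proved the
law for Poisson impurities and identified $\kappa$. Her upper bound uses the
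subcritical exponential decay proved in \cite{FMi1} by randomized algorithms. Her lower
bound uses that a supercritical box of side $n$ has order $n^{d-1}$ disjoint crossings.
This is the main theorem of \cite{FMi2} for nonnegative energies and of \cite{FH} for
energies of both signs. Each of these two papers builds a dynamic renormalization in
the tradition of Grimmett and Marstrand \cite{GM}, and most of the difficulty of Mott's
law lies there.

We prove the same law (Corollary~\ref{mott} below), for both classes of energies,
without using any result of \cite{F,FH,FMi1,FMi2}. Since a factor $1+\eps$ in the
exponent of \eqref{cond} is harmless, we can pass once and for all to Bernoulli site
percolation on a periodic graph. The two bounds are then obtained as follows.

\smallskip
$\bullet$ {\bf Theorem~\ref{UB} (upper bound).} Here the ideas are known. We run the
argument of Duminil-Copin and Tassion \cite{DT} on the periodic graph, and we use the
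cluster test function of \cite{F}, which goes back to \cite{PR,FM}.

\smallskip
$\bullet$ {\bf Theorem~\ref{LB} (lower bound).} The key estimate is
Proposition~\ref{key}: a supercritical annulus of size $n$ fails to be crossed with
probability at most $e^{-cn^{d-1}}$. Thinning, as in \cite{ACCFR}, turns this into a
bound on the mean number of disjoint crossings. The classical Cauchy--Schwarz estimate
(cf.~\cite{CC}) is then applied directly in the variational formula for $D(\beta)$, so
the crossings need not have a prescribed direction.

\smallskip
The closest precedent for Proposition~\ref{key} is the proof of supercritical sharpness
for bond percolation on transitive graphs by Diskin, Easo, Radhakrishnan, Sudakov and
Tassion \cite{DERST}; see also \cite{Mo}. From \cite{DERST} we take the idea of looking
for an open seed, in an independent layer, at a place that is likely to be connected to
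each of two given sets, and of sprinkling where its cluster touches them. Step~1 of our
proof is a version of their Lemmas~4.1 and~4.3. In \cite{DERST} an exploration algorithm
glues such clusters one after another in order to produce many contacts, and a second
argument converts contacts into a disconnection bound. We replace both stages by one
observation, which to our knowledge has not been used in this way. \emph{If two sets are
disconnected, then the cluster of the seed can be added to one of them and they remain
disconnected.} Guessing which one costs a factor $2$, while the new contacts gain a
factor $4$. No renormalization, slab percolation or uniqueness of the infinite cluster
is needed.

We use the following textbook tools: the Mecke formula \cite{LP}, the phase transition
of the Boolean model \cite{MR}, Menger's theorem, Russo's formula, and the Harris and BK
inequalities \cite{G}. The only other input is the homogenization identity
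$\sigma(\beta)=\rho D(\beta)_{1,1}$ of \cite{Fhom}. As in \cite{F}, it ensures that
$\sigma(\beta)$ exists. It plays no part in our estimates on $D(\beta)$. We do not
discuss the conditional results for non-Poisson impurities in \cite[Section~8]{F}.

\smallskip
{\bf Outline of the paper}. Section~\ref{sec_model} defines $\sigma(\beta)$ and
$D(\beta)$, and Section~\ref{sec_main} states the results. Section~\ref{sec_lattice}
constructs the periodic graph. The two bounds are proved in Sections~\ref{sec_UB}
and~\ref{sec_LB}, which are independent of each other.

\section{Effective homogenized matrix and v.r.h.\ resistor network}\label{sec_model}

Throughout, $d\geq2$ and $|x|$ is the Euclidean norm. Given $\rho>0$ and a probability
measure $\nu$ on $\bbR$, let $\bbP={\rm PPP}[\rho,\nu]$ be the law of the Poisson process
$\omega=\{(x,E_x):x\in\ho\}$ on $\bbR^d\times\bbR$ with intensity $\rho\,dx\,\nu(dE)$.
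We write $\tau_x\omega$ for $\omega$ with all positions shifted by $-x$. The Palm
distribution $\bbP^0$ is the law of $\omega\cup\{(0,E)\}$, where $E$ has law $\nu$ and is
independent of $\omega$. With the same $E$, and for measurable $g\geq0$, the Mecke
formula reads
\begin{equation}\label{mecke}
\bbE\Bigl[\sum_{x\in\ho}g(x,\omega)\Bigr]
=\rho\int\bbE\bigl[g(x,\omega\cup\{(x,E)\})\bigr]\,dx .
\end{equation}
In particular
$\bbE[\sum_{x\in\ho\cap U}g(\tau_x\omega)]=\rho\,{\rm vol}(U)\,\bbE^0[g]$ for Borel
$U\subset\bbR^d$.

\begin{Definition}[Effective homogenized matrix]
Let $\nabla_xf(\omega):=f(\tau_x\omega)-f(\omega)$ and $c_{x,x}:=0$. The symmetric
matrix $D(\beta)$ is given by
\begin{equation}\label{defD}
e\cdot D(\beta)e=\inf_f\ \frac12\,\bbE^0\Bigl[\sum_{x\in\ho}c_{0,x}\,
(e\cdot x-\nabla_xf)^2\Bigr],\qquad e\in\bbR^d,
\end{equation}
where $f$ ranges over bounded measurable real functions.
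\end{Definition}

By isotropy $D(\beta)$ is a multiple of the identity. It is the asymptotic diffusion
matrix of Mott's random walk \cite{FSS}, in the normalization of \cite{F}.

\begin{Definition}[Finite volume conductivity]
Let $\Lambda_\ell:=(-\ell/2,\ell/2)^d$. Take as nodes the points of $\ho$ in
$\bbR\times(-\ell/2,\ell/2)^{d-1}$. Then $\sigma_\ell(\omega,\beta)$ is the infimum of
$\sum c_{x,y}(u(x)-u(y))^2$ over functions $u$ on the nodes that equal $1$ where
$x_1\leq-\ell/2$ and $0$ where $x_1\geq\ell/2$. The sum runs over unordered pairs of
nodes that meet $\Lambda_\ell$.
\end{Definition}

\begin{Fact}[A.~Faggionato {\cite[Corollary~2.7]{Fhom}}]\label{hom}
For each $\beta>0$, ${\rm PPP}[\rho,\nu]$--a.s.,
\[
\sigma(\beta):=\lim_{\ell\to+\infty}\ell^{2-d}\sigma_\ell(\omega,\beta)
=\rho\,D(\beta)_{1,1}.
\]
\end{Fact}

\section{Main results}\label{sec_main}

Fix $\alpha\geq0$ and let $\mu$ be one of the following two measures on $\bbR$:
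\[
(\alpha+1)E^\alpha\,\ind(E\geq0)\,dE,\qquad\tfrac12(\alpha+1)|E|^\alpha\,dE .
\]

\begin{Definition}[Classes $\cV^+_\alpha$ and $\cV_\alpha$]
A probability measure $\nu$ is in $\cV_\alpha^+$ (first choice of $\mu$) or in
$\cV_\alpha$ (second choice) if there are $C_\nu,\eps_\nu>0$ such that
$\nu=C_\nu^{-\alpha-1}\mu$ on $[-\eps_\nu,\eps_\nu]$.
\end{Definition}

For marked points $p=(x,E)$ and $p'=(x',E')$ put
\[
h(p,p'):=|x-x'|+|E|+|E'|+|E-E'| .
\]
Let $\Pi_\lambda$ be the Poisson process with intensity $\lambda\,dx\,\mu(dE)$, and let
$G_t(\Pi_\lambda)$ be the graph in which two of its points are joined when $h\leq t$.
Since $h(p,p')\geq2|E|$, points with $|E|>t/2$ are isolated. A graph \emph{percolates} if
it has an infinite component.

\begin{Definition}[Critical intensity]
We denote by $\lambda_c$ the number such that $G_1(\Pi_\lambda)$ a.s.\ percolates for
$\lambda>\lambda_c$ and a.s.\ does not for $\lambda<\lambda_c$.
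\end{Definition}

This is the constant $\lambda_c^*(\alpha)$ of \cite{F}, where the isolated points with
$|E|>1$ are left out. Edges of $G_1$ have length at most $1$, and any two points with
marks in $[-1/8,1/8]$ at distance at most $1/2$ are joined. Hence
$0<\lambda_c<+\infty$, by comparison with the Boolean model. For $\lambda>0$ set
\begin{equation}\label{zeta}
\zeta=\zeta_\lambda(\beta):=
\bigl(\lambda\,C_\nu^{\alpha+1}/\rho\bigr)^{\frac1{\alpha+1+d}}\,
\beta^{\frac{\alpha+1}{\alpha+1+d}} .
\end{equation}
In the next three statements $\bbP={\rm PPP}[\rho,\nu]$ with $\rho>0$ and
$\nu\in\cV_\alpha^+\cup\cV_\alpha$.

\begin{Theorem}[Upper bound in Mott's law]\label{UB}
If $0<\lambda<\lambda_c$, there is $c<+\infty$ such that
$D(\beta)_{1,1}\leq c\,\zeta^{d+2}e^{-\zeta}$ for all large $\beta$.
\end{Theorem}

\begin{Theorem}[Lower bound in Mott's law]\label{LB}
If $\lambda>\lambda_c$ and $\eps>0$, there is $c>0$ such that
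$D(\beta)_{1,1}\geq c\,\zeta^{2-d}e^{-(1+\eps)\zeta}$ for all large $\beta$.
\end{Theorem}

Take logarithms, let $\beta\to+\infty$, and then let $\lambda\to\lambda_c$ and
$\eps\downarrow0$. Together with Fact~\ref{hom}, this gives:

\begin{Corollary}[Mott's law]\label{mott}
We have
\[
\lim_{\beta\to+\infty}\beta^{-\frac{\alpha+1}{\alpha+1+d}}\ln D(\beta)_{1,1}
=\lim_{\beta\to+\infty}\beta^{-\frac{\alpha+1}{\alpha+1+d}}\ln\sigma(\beta)
=-\bigl(\lambda_c\,C_\nu^{\alpha+1}/\rho\bigr)^{\frac1{\alpha+1+d}} .
\]
\end{Corollary}

\section{Rescaling and discretization}\label{sec_lattice}

\subsection{Rescaling}
Fix $\lambda$ and take $\beta$ so large that $1\leq\zeta<2\eps_\nu\beta$. To a point
$p=(x,E_x)$ of $\omega$ associate the \emph{rescaled point}
$\bar p:=(x/\zeta,\beta E_x/\zeta)$. For $p'=(y,E_y)$ we then have
\begin{equation}\label{ch}
c_{x,y}=e^{-\zeta\,h(\bar p,\bar p')} .
\end{equation}
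Since $\mu(tI)=t^{\alpha+1}\mu(I)$, the rescaled points with marks in $[-1/2,1/2]$ form
a Poisson process with intensity
\[
\rho\,\zeta^d\,(\zeta/\beta)^{\alpha+1}C_\nu^{-\alpha-1}\,dx\,\mu(dE)
=\lambda\,dx\,\mu(dE).
\]
Let $\cG(\omega)$ be the graph on $\ho$ whose edges are the pairs with
$c_{x,y}\geq e^{-\zeta}$. Up to isolated vertices, it is therefore a copy of
$G_1(\Pi_\lambda)$. In the same way, dividing positions and marks by $t$ shows that
\begin{equation}\label{scale}
G_t(\Pi_\lambda)\ \text{ is a copy of }\ G_1(\Pi_{\lambda t^{\alpha+1+d}}).
\end{equation}

\begin{Remark}
For large $\beta$ the above applies to all $\lambda\leq2\lambda_c$ at once. So the
critical conductance of \cite{AHL}, that is, the level at which the pairs of larger
conductance start to percolate, equals $e^{-\zeta_{\lambda_c}(\beta)}$. The limit in
Corollary~\ref{mott} is thus its decay rate, called $\chi(\rho,\nu)$ in \cite{F}.
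\end{Remark}

\subsection{The periodic graph $\Gamma$}
Fix $\eps>0$. Given an integer $m\geq1$, partition the interval
$J:=[-1/2,1/2]\cap{\rm supp}\,\mu$ into consecutive intervals $I_1,\dots,I_m$ of equal
$\mu$--measure. The \emph{sites} of $\Gamma$ are the elements of
$V:=\bbZ^d\times\{1,\dots,m\}$. The site $(z,i)$ has \emph{position} $z$ and \emph{cell}
\[
m^{-1}\bigl(z+[0,1)^d\bigr)\times I_i .
\]
The cells partition $\bbR^d\times J$, and each has $dx\,\mu(dE)$--measure
$w:=m^{-d-1}\mu(J)$. Two distinct sites are \emph{adjacent} if $h(p,p')\leq1$ for some
$p$ and $p'$ in the closures of their respective cells. The function $h$ is Lipschitz
and the largest diameter of a cell tends to $0$ as $m\to+\infty$. We can therefore fix
$m$ so that
\begin{equation}\label{slack}
h(p,p')\leq1+\eps\quad\text{whenever $p,p'$ lie in the cells of two adjacent sites.}
\end{equation}

The graph $\Gamma$ does not depend on $\beta$ and is invariant under translations by
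$\bbZ^d$. The positions of adjacent sites differ by at most $m+1$ in the sup norm, so
the degrees are bounded by some $\Delta$. Since $h(p,p)=2|E|\leq1$ on $\bbR^d\times J$,
sites whose closed cells meet are adjacent. Hence every rectangular box of $\bbZ^d$,
multiplied by $\{1,\dots,m\}$, is connected in $\Gamma$. We set
\[
B_n:=\{-n,\dots,n\}^d\times\{1,\dots,m\}.
\]

Given \emph{rates} $t:V\to[0,+\infty)$, let $\sP_t$ be the law under which the sites $v$
are independently open with probability $1-e^{-t(v)}$. We identify a configuration with
its set of open sites. Rates add when one takes the union of independent configurations.
Let $a_c$ be the infimum of the constant rates $a$ for which $\sP_a$--a.s.\ there is an
infinite open cluster. By the zero--one law, for $a<a_c$ there is a.s.\ none.

If a site is declared open when its cell contains a point of $\Pi_\lambda$, the
resulting law is $\sP_{\lambda w}$. The same holds with the rescaled points of $\omega$
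in place of $\Pi_\lambda$.

\begin{Lemma}\label{thresholds}
We have $(1+\eps)^{-(\alpha+1+d)}\lambda_cw\leq a_c\leq\lambda_cw$.
\end{Lemma}

\begin{proof}
An infinite component of $G_1(\Pi_\lambda)$ visits infinitely many cells, and their sites
form a connected open set. This gives the second inequality. Conversely, choose one point
of $\Pi_\lambda$ in each cell of an infinite open cluster. By \eqref{slack} these points
are connected in $G_{1+\eps}(\Pi_\lambda)$. The first inequality now follows from
\eqref{scale}.
\end{proof}

\section{Proof of Theorem \ref{UB} (upper bound in Mott's law)}\label{sec_UB}

Write $A\to A'$ if there is a path in $\Gamma$ from $A$ to $A'$, possibly of length zero,
whose sites after the first are open. Put $\theta_n(a):=\sP_a(B_0\to B_n^c)$. The next
proof is that of \cite{DT}, adapted to $\Gamma$.

\begin{Proposition}\label{decay}
If $0<b<a_c$, then $\theta_k(b)$ decays exponentially in $k$.
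\end{Proposition}

\begin{proof}
Fix $b'\in(b,a_c)$. Since $\theta_n(b')\to0$, we can fix $n$ with
$\theta_n(b')\leq\min\{1/2,(b'-b)/4\}$. By the mean value theorem there is $a\in(b,b')$
with $\theta_n'(a)\leq1/4$, and also $\theta_n(a)\leq1/2$.

For $B_0\subset S\subset B_n$ and $v\notin S$, let $A_{S,v}$ be the event that
$B_0\to u$, by a path inside $S$, for some neighbor $u$ of $v$. Set
$\varphi(S):=\sum_{v\notin S}\sP_a(A_{S,v})$.

Let $\cS\subset B_n$ be the set of sites $v$ for which $v\to B_n^c$ fails. We have
$\cS=S$ if and only if all the sites outside $S$ adjacent to $S$ are closed, and
$v\to B_n^c$ by a path avoiding $S$ for every $v\notin S$. This event depends only on
sites outside $S$, so it is independent of $A_{S,v}$. When both events occur, $v$ is
closed and pivotal for $\{B_0\to B_n^c\}$. By Russo's formula $\theta_n'(a)$ is the mean
number of closed pivotal sites. Hence
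\[
\frac14\geq\sum_{S\supset B_0}\sP_a(\cS=S)\,\varphi(S),
\qquad\text{while}\qquad
\sum_{S\supset B_0}\sP_a(\cS=S)=1-\theta_n(a)\geq\frac12 .
\]
So some $S$ has $\varphi(S)\leq1/2$. Cut a self-avoiding path that realizes
$B_0\to B^c_{k+n+m+1}$ at its first site $v\notin S$, which lies in $B_{n+m+1}$. The part
before $v$ realizes $A_{S,v}$, and the rest leaves the translate of $B_k$ centered at the
position of $v$. The BK inequality gives
$\theta_{k+n+m+1}(a)\leq\varphi(S)\theta_k(a)\leq\theta_k(a)/2$ for all $k\geq0$.
Finally, $\theta_k(b)\leq\theta_k(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UB}]
By Lemma~\ref{thresholds} we can choose $\eps$ so small that $\lambda w<a_c$. Constants
below do not depend on $\beta$.

For a fixed $p=(x,E)$ with $E\in{\rm supp}\,\nu$, let $R_p$ be the largest distance from
$x$ to a point of its component in $\cG(\omega\cup\{p\})$. If $\bar p$ lies in no cell,
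then $R_p=0$. Otherwise, a path from $x$ in this graph gives a sequence of equal or
adjacent sites, which are open after the first. Thus
$\bbP(R_p>\sqrt d\,(k+1)\zeta/m)\leq\theta_k(\lambda w)$ for all $k\geq0$. By
Proposition~\ref{decay},
\begin{equation}\label{radius}
\bbE[R_p^2]\leq c_1\zeta^2\qquad\text{uniformly in }p.
\end{equation}

Under $\bbP^0$ all components of $\cG$ are a.s.\ finite. Let $\psi(x)$ be the smallest
first coordinate in the component of $x$, and put $f:=-\psi(0)\geq0$. Then
$f(\tau_x\omega)=x_1-\psi(x)$, so
\[
x_1-\nabla_xf=\psi(x)-\psi(0).
\]
We estimate the energy of $f$ by \eqref{mecke}, which adds to $\omega$ a point $p_x$ at
$x$ besides the Palm point $p_0$ at the origin. If $0$ and $x$ are in the same component,
then $\psi(x)=\psi(0)$. If they are not, then $c_{0,x}\leq e^{-\max\{\zeta,|x|\}}$.
Moreover, in this case neither component uses the other added point, and so
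$|\psi(x)-\psi(0)|\leq|x|+R_{p_0}+R_{p_x}$. By \eqref{radius},
\[
\bbE^0\Bigl[\sum_{x\in\ho}c_{0,x}(x_1-\nabla_xf)^2\Bigr]
\leq3\rho\int e^{-\max\{\zeta,|x|\}}\bigl(|x|^2+2c_1\zeta^2\bigr)\,dx
\leq c_2\,\zeta^{d+2}e^{-\zeta}.
\]
Now use $f_n:=\min\{f,n\}$ in \eqref{defD}. Since
$|x_1-\nabla_xf_n|\leq2|x|+|x_1-\nabla_xf|$, dominated convergence applies as
$n\to+\infty$ and gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{LB} (lower bound in Mott's law)}\label{sec_LB}

Write $K\leftrightarrow L$ if there is a path in $\Gamma$ from $K$ to $L$, possibly of
length zero, \emph{all} of whose sites are open.

\subsection{The probability of disconnection}

\begin{Proposition}\label{key}
If $b>a_c$, there is $c>0$ such that
$\sP_b(B_n\nconn B_{2n}^c)\leq e^{-cn^{d-1}}$ for all $n\geq1$.
\end{Proposition}

\begin{proof}
Fix $a\in(a_c,b)$ and $\eta\in(0,a]$ with $a+(\Delta+1)\eta\leq b$. Put
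$\delta:=4^{-a/\eta}$. Since $a>a_c$, we can fix $r$ such that
\begin{equation}\label{block}
\sP_a(B_r\text{ meets no infinite open cluster})\leq\delta^2 .
\end{equation}
Let $M:=2r+1$ and $s:=(1-e^{-\eta})^{2|B_r|}$. None of these constants depends on $n$.

The \emph{blocks} $B_r+Mz$, $z\in\bbZ^d$, partition $V$. For each $y\in\bbZ^{d-1}$ with
$M|y|_\infty\leq n$, we call \emph{tube} the union of the blocks with $z=(i,y)$,
$0\leq i\leq3n$. This gives disjoint tubes $T_1,\dots,T_k$, with $k\geq(n/M)^{d-1}$. In
each tube the first block meets $B_n$ and the last one meets $B_{2n}^c$.

Call a pair $(K,L)$ of disjoint subsets of $V$ \emph{admissible} if $K\supset B_n$ and
$L\supset B_{2n}^c$. Its \emph{free set} $F:=V\setminus(K\cup L)$ is finite. Let
$\deg_F(v)$ be the number of neighbors of $v$ in $F$. For $0\leq j\leq k$ define
\[
t_{F,j}:=a\,\ind_F+\eta\deg_F+\eta\,\ind_{T_1\cup\dots\cup T_j},
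\qquad
Z_j:=\max_{(K,L)\text{ admissible}}\sP_{t_{F,j}}(K\nconn L).
\]
The middle term is a reserve: a site has a spare rate $\eta$ each time one of its
neighbors leaves the free set. We shall prove that
\begin{equation}\label{contraction}
Z_j\leq(1-s/2)\,Z_{j-1},\qquad1\leq j\leq k .
\end{equation}
This is enough, because $t_{F,k}\leq b$ and hence
$\sP_b(B_n\nconn B_{2n}^c)\leq Z_k\leq(1-s/2)^k$.

Fix $j$ and an admissible pair $(K,L)$. On a probability space with measure $\sP$,
realize $\sP_{t_{F,j}}$ as the union of three independent configurations $\xi$, $\xi'$,
$\xi''$ with respective rates
\[
a\,\ind_F,\qquad\eta\deg_F+\eta\,\ind_{T_1\cup\dots\cup T_{j-1}},\qquad\eta\,\ind_{T_j}.
\]
For $A\subset V$ let $C(A)\subset F$ be the set of sites $v$ such that $A\cap F\to v$ in
the configuration $\xi$. It contains $A\cap F$. Let $X_K(A)$ be the number of sites of $K$
adjacent to $C(A)$, except that $X_K(A):=+\infty$ if $A$ meets $K$. Define $X_L(A)$ in
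the same way. Both variables are nondecreasing in $A$ and in $\xi$.

\medskip
\noindent\emph{Step 1: there is a deterministic union $Q$ of two consecutive blocks of
$T_j$ such that}
\begin{equation}\label{mid}
\sE\bigl[e^{-\eta X_K(Q)}\bigr]\leq\tfrac14,\qquad
\sE\bigl[e^{-\eta X_L(Q)}\bigr]\leq\tfrac14 .
\end{equation}
Put $g_K(A):=\sE[e^{-aX_K(A)}]$ and $g_L(A):=\sE[e^{-aX_L(A)}]$. We claim that
$g_K(A)g_L(A)\leq\delta^2$ for every block $A$. If $A\not\subset F$, one factor is zero.
If $A\subset F$, the Harris inequality gives
\[
g_K(A)\,g_L(A)\leq\sE\bigl[e^{-a(X_K(A)+X_L(A))}\bigr].
\]
Extend $\xi$ independently outside $F$ to a configuration with law $\sP_a$. The right
side is the probability that, in this extension, all the sites of $K\cup L$ adjacent to
$C(A)$ are closed. On that event no open path leaves the finite set $C(A)\supset A$. The
claim thus follows from \eqref{block}.

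Let $A_0,\dots,A_{3n}$ be the blocks of $T_j$ in order, so that
$g_K(A_0)=g_L(A_{3n})=0$. Take the largest $i<3n$ with $g_K(A_i)\leq\delta$. Either
$i+1=3n$ or $g_K(A_{i+1})>\delta$, and in both cases $g_L(A_{i+1})\leq\delta$. Hence
$Q:=A_i\cup A_{i+1}$ has $g_K(Q)\leq\delta$ and $g_L(Q)\leq\delta$. As $\eta\leq a$,
Jensen's inequality bounds both expectations in \eqref{mid} by $\delta^{\eta/a}=1/4$.

\medskip
\noindent\emph{Step 2: let $C:=C(Q)$ and $\cH:=\{Q\subset\xi''\}$. Then}
\begin{equation}\label{absorb}
\sP\bigl(K\nconn L,\ Q\nconn L\bigm|\cH,\,C\bigr)\leq e^{-\eta X_L(Q)}\,Z_{j-1},
\end{equation}
\emph{and the same holds with $K$ and $L$ exchanged.}

Connections here refer to $\xi\cup\xi'\cup\xi''$. On $\cH$ the set $Q\cup C$ is connected
and all its sites are open. In particular the left side of \eqref{absorb} is zero if $Q$
meets $L$. Suppose that it does not, and set
\begin{gather*}
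W:=C\cup\{v\in F:v\text{ is adjacent to }C\},\qquad F':=F\setminus W,\\
Y:=\{v\in L:v\text{ is adjacent to }C\}.
\end{gather*}
Then $|Y|=X_L(Q)$, and $(K\cup W,L)$ is admissible with free set $F'$. On $\cH$, every
open site of $W\cup Y$ is joined to $Q$ by an open path. So the event in \eqref{absorb}
implies that
\begin{equation}\label{two}
K\cup W\nconn L\qquad\text{and}\qquad\text{all sites of $Y$ are closed}.
\end{equation}
This event is decreasing, so it also holds in the smaller configuration
$(\xi\cap F')\cup\xi'$.

The event that $C$ takes a given value is determined by the restriction of $\xi$ to the
corresponding set $W$. Therefore, given $\cH$ and $C$, the configuration
$(\xi\cap F')\cup\xi'$ has independent sites, with rates
\[
a\,\ind_{F'}+\eta\deg_F+\eta\,\ind_{T_1\cup\dots\cup T_{j-1}}
\ \geq\ t_{F',j-1}+\eta\,\ind_Y .
\]
The inequality holds because each site of $Y$ has a neighbor in $C\subset F\setminus F'$.
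Thus this configuration stochastically dominates the union of two independent
configurations with rates $t_{F',j-1}$ and $\eta\ind_Y$. For \eqref{two} to hold in that
union, the first must not connect $K\cup W$ to $L$, and the second must be empty. These
events have probability at most $Z_{j-1}$ and $e^{-\eta|Y|}$, respectively. This proves
\eqref{absorb}. The exchanged bound is proved in the same way, with the admissible pair
$(K,L\cup W)$.

\medskip
\noindent\emph{Step 3: proof of \eqref{contraction}.}
The event $\cH$ has probability $s$ and is independent of $(\xi,\xi')$. The configuration
$\xi\cup\xi'$ has rates $t_{F,j-1}$, so $\sP(K\nconn L\mid\cH^c)\leq Z_{j-1}$. On $\cH$
the set $Q$ is open and connected, so $K\nconn L$ forces $Q\nconn L$ or $Q\nconn K$. By
\eqref{absorb} and \eqref{mid},
\[
\sP(K\nconn L\mid\cH)\leq\sE\bigl[e^{-\eta X_L(Q)}+e^{-\eta X_K(Q)}\bigr]\,Z_{j-1}
\leq\tfrac12Z_{j-1}.
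\]
Hence $\sP(K\nconn L)\leq(1-s)Z_{j-1}+\frac s2Z_{j-1}$. Taking the maximum over $(K,L)$
gives \eqref{contraction}.
\end{proof}

For $n\geq m+1$, let $N_n$ be the largest number of vertex-disjoint open paths from $B_n$
to $B_{2n}^c$ that lie in $B_{3n}$.

\begin{Corollary}\label{crossings}
If $b>a_c$, there is $c_0>0$ such that $\sE_b[N_n]\geq c_0n^{d-1}$ for all $n\geq m+1$.
\end{Corollary}

\begin{proof}
An open path from $B_n$ to $B_{2n}^c$, stopped at its first site outside $B_{2n}$, lies
in $B_{3n}$. So by Menger's theorem some set of $N_n$ open sites meets every open path
from $B_n$ to $B_{2n}^c$. Fix $b'\in(a_c,b)$. One obtains $\sP_{b'}$ from $\sP_b$ by
closing each open site independently with a suitable probability $q\in(0,1)$. Hence, by
Jensen's inequality,
\[
q^{\sE_b[N_n]}\leq\sE_b\bigl[q^{N_n}\bigr]\leq\sP_{b'}(B_n\nconn B_{2n}^c).
\]
Apply Proposition~\ref{key} at $b'$ and take logarithms.
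\end{proof}

\subsection{Proof of Theorem \ref{LB}}
Construct $\Gamma$ with the given $\eps$, and call a site open if its cell contains a
rescaled point of $\omega$. The law of this configuration is $\sP_{\lambda w}$, and
$\lambda w>a_c$ by Lemma~\ref{thresholds}. So Corollary~\ref{crossings} applies, with
$c_0$ independent of $\beta$. Let $\ell:=\zeta/m$, the side of a cell in the original
units.

Summing \eqref{defD} over the coordinate directions gives
\begin{equation}\label{trace}
d\,D(\beta)_{1,1}=\inf_f\cE(f),\qquad
\cE(f):=\frac12\,\bbE^0\Bigl[\sum_{x\in\ho}c_{0,x}\,|x-\nabla_xf|^2\Bigr],
\end{equation}
where $f$ is now bounded with values in $\bbR^d$. Fix such an $f$, and put
\begin{gather*}
u(x):=x-f(\tau_x\omega),\qquad U_n:=[-3n\ell,(3n+1)\ell)^d,\\
H_n:=\frac12\sum_{x\in\ho\cap U_n}\ \sum_{y\in\ho}c_{x,y}\,|u(y)-u(x)|^2 .
\end{gather*}
By \eqref{mecke}, $\bbE[H_n]=\rho\,(6n+1)^d\ell^d\,\cE(f)$.

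Take $N_n$ disjoint self-avoiding open paths as above. For each of their sites choose a
point of $\omega$ whose rescaled point lies in the cell of that site. We get $N_n$
disjoint chains of points in $U_n$, with at most $|B_{3n}|=m(6n+1)^d$ links in total. By
\eqref{ch} and \eqref{slack}, each link has conductance at least $e^{-(1+\eps)\zeta}$.
The two ends of each chain are at distance at least $n\ell$. The triangle and
Cauchy--Schwarz inequalities give
\[
N_n\,\bigl(n\ell-2\sup|f|\bigr)\leq\sum_{\text{links }\{x,y\}}|u(y)-u(x)|
\leq\bigl(m\,(6n+1)^d\,e^{(1+\eps)\zeta}\,H_n\bigr)^{1/2}.
\]
Take expectations of the two outer terms. By Corollary~\ref{crossings} and Jensen's
inequality, for large $n$,
\[
c_0\,n^{d-1}\bigl(n\ell-2\sup|f|\bigr)
\leq(6n+1)^d\bigl(m\rho\,\ell^d\,e^{(1+\eps)\zeta}\,\cE(f)\bigr)^{1/2}.
\]
Dividing by $n^d$ and letting $n\to+\infty$, we obtain
\[
\cE(f)\geq\frac{c_0^2}{6^{2d}\,m\rho}\,(\zeta/m)^{2-d}\,e^{-(1+\eps)\zeta}.
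\]
The right side does not depend on $f$, so the theorem follows from \eqref{trace}. \qed

\end{document}
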